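# Quantum decay of one-dimensional superflow near the critical velocity: the tunnelling exponent and the truncated Wigner error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Bose gas flowing past an obstacle can decay by quantum tunnelling below the mean-field critical velocity $v_c$. Truncated Wigner simulations have found a rate $\Gamma\propto(v/v_c)^{\alpha K}$, where $K$ is the Luttinger parameter, with $\alpha\approx0.8$–$1.5$ instead of the value $\alpha=2$ of low-velocity theory. Here we calculate $\alpha$ analytically near $v_c$ for an arbitrary localised repulsive obstacle, in terms of the stationary mean-field flow. We prove that at fixed $v_c$ it is smallest for a point obstacle, for which it rises from $2$ to $16/3$ as $v_c$ goes from zero to the speed of sound. We also calculate the exponent within the truncated Wigner approximation. It is too small by a universal factor between $\sqrt3/4$ and $4/9$, however weak the interactions.

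## 1 Introduction

Persistent currents in ring-shaped Bose-Einstein condensates can be created, passed through a laser barrier and observed as they decay [1,2]. Their use in atomic circuits depends on how long they survive when driven close to the critical velocity $v_c$.

In one dimension the mean-field description of this threshold is well established. Hakim showed that the stable stationary solution of the Gross-Pitaevskii equation (GPE) merges with an unstable one at $v_c$, above which the obstacle emits grey solitons [3]. Pham and Brachet found that the growth rate of the unstable mode scales as $(v_c-v)^{1/2}$, as it would in a dissipative system [4].

Below $v_c$ the flow can still decay by tunnelling. For a point obstacle that is very strong, or at low velocity, the rate is $\Gamma\propto v^{2K-1}$, where $K$ is the Luttinger parameter [5–7]. For an obstacle of finite width, Freire, Arovas and Levine computed the imaginary-time bounce of the GPE numerically, and saw its action vanish at $v_c$ [8].

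Real-time studies commonly use the truncated Wigner approximation (TWA), in which the GPE is evolved from initial states containing vacuum noise [9]. Feng and Davis applied it to a Gaussian obstacle just below $v_c$ [10]. They fitted $\Gamma\propto(v/v_c)^{\alpha K}$ and obtained $\alpha\approx0.8$–$1.5$. They left the difference from $\alpha=2$ unexplained, and suggested the shape of the obstacle as a possible cause. The method is another candidate. Classical evolution with zero-point noise gives unreliable escape rates for a damped particle [11], and its accuracy for vacuum decay in field theory has been tested and questioned [12–14]. To our knowledge, neither the true exponent nor the TWA exponent has been calculated analytically for a general obstacle.

Here we calculate both. We reduce the GPE near $v_c$ to an equation for one coordinate that is damped and driven by sound, and obtain $\alpha$ from three integrals over the critical stationary flow. We then find the sharp lower bound on $\alpha$ at given $v_c$, which exceeds $2$. The shape of a repulsive obstacle therefore cannot produce $\alpha<2$. Finally, we show that the TWA replaces $\alpha$ by $r\alpha$, where $r\approx0.44$ for every obstacle.

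## 2 Model

We consider a zero-temperature gas of density $n$ flowing at speed $v$ past a fixed potential $V(x)\ge0$. The potential is smooth and decays at least exponentially, and we also treat the point obstacle explicitly. We set $\hbar=m=c=1$, where $c$ is the speed of sound, so that $K=\pi n$. The field $\psi=\sqrt n\,\Psi$ obeys

$$
i\Psi_t=-\tfrac12\Psi_{xx}+V\Psi+|\Psi|^2\Psi, \tag{1}
$$

and the action is $n$ times a functional of $\Psi$ that does not contain $n$.

Write $\Psi=Re^{i\theta}$, $\rho=R^2$, $j=\rho\theta_x$ and $\mu=-\theta_t$. Then

$$
j_x=-\rho_t,\qquad \mu_x=-(j/\rho)_t, \tag{2}
$$

$$
-\tfrac12R_{xx}+\Big(V+R^2+\frac{j^2}{2R^4}-\mu\Big)R=0. \tag{3}
$$

A stationary flow has $j=v$ and $\mu=1+v^2/2$, and satisfies

$$
R_{xx}=\frac{dW}{dR}+2VR,\qquad W=\frac{(1-\rho)^2(\rho-v^2)}{2\rho}. \tag{4}
$$

For $v<1$ the right-hand side is positive wherever $R>1$, so the maximum principle gives $R\le1$.

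We take as given that the stable branch ends at some $0<v_c<1$ [3]. On this branch the linearisation of Eq. (3) in $R$ is a positive Schrödinger operator $\mathcal L$, whose continuum begins at $2(1-v^2)$. At $v_c$ its lowest eigenvalue reaches zero. The corresponding eigenfunction $f(x)$ is positive and exponentially localised. With $R_c$ the critical profile, we define $a=2R_cf$, $p=2v_cf/R_c^3$ and

$$
A=\int a\,dx,\qquad P=\int p\,dx,\qquad G=6\int\Big(R_c+\frac{v_c^2}{R_c^5}\Big)f^3dx. \tag{5}
$$

A displacement $\delta R=qf$ adds $nAq$ atoms at the obstacle and lowers the phase step across it by $Pq$. Since $R_c\le1$, we have $P-v_cA>0$.

We fix the obstacle, set $\epsilon=1-v/v_c$, and work in the regime

$$
K^{-1}\ln K\ll\epsilon\ll1. \tag{6}
$$

The lower limit makes the decay exponent large compared with the logarithm of the prefactor, which we do not calculate. Rates are derived by matched asymptotic expansions and the standard saddle-point methods, rather than by rigorous estimates for the many-body Hamiltonian. The inequalities (21) and (26) for the resulting coefficients are proved exactly.

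## 3 Results

### 3.1 Dynamics near the critical velocity

Close to the obstacle we write

$$
R=R_c+q(t)f+R_2,\qquad j=v+\delta j,\qquad \mu=1+\tfrac12v^2+\delta\mu .
$$

We take $q$ and $\partial_t$ to be of order $\epsilon^{1/2}$, and $R_2$, $\delta j$ and $\delta\mu$ of order $\epsilon$. The equation obtained below confirms this ordering.

At order $\epsilon$, Eq. (2) gives $\delta j_x=-a\dot q$ and $\delta\mu_x=p\dot q$. Hence

$$
\delta j=\bar j-\dot q\Big(\int_{-\infty}^xa\,dx'-\frac A2\Big),\qquad
\delta\mu=\bar\mu+\dot q\Big(\int_{-\infty}^xp\,dx'-\frac P2\Big), \tag{7}
$$

where a bar denotes the mean of the limiting values on the two sides of the obstacle. At the same order Eq. (3) reads

$$
\mathcal LR_2+3\Big(R_c+\frac{v_c^2}{R_c^5}\Big)f^2q^2+\frac{v_c}{R_c^3}(\delta j-\epsilon v_c)-R_c(\delta\mu-\epsilon v_c^2)=0 .
$$

We multiply by $2f$ and integrate, which removes $R_2$. The terms in $\dot q$ from Eq. (7) cancel, because

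$$
\int p(x)\int_{-\infty}^xa\,dx'\,dx+\int a(x)\int_{-\infty}^xp\,dx'\,dx=AP .
$$

No symmetry of $V$ is needed. We are left with

$$
P\bar j-A\bar\mu=F-Gq^2,\qquad F=\epsilon v_c(P-v_cA). \tag{8}
$$

Away from the obstacle the disturbance has amplitude $O(\epsilon)$ and wavelength $O(\epsilon^{-1/2})$, so it is linear sound. With $u=j/\rho$ we have $\delta j=\delta u+v\,\delta\rho$ and $\delta\mu=\delta\rho+v\,\delta u$. The combinations

$$
w_\pm=\tfrac12(\delta j\pm\delta\mu)=\tfrac12(1\pm v)(\delta u\pm\delta\rho) \tag{9}
$$

travel at velocities $v\pm1$. Thus $w_+$ arrives from the left and $w_-$ from the right. By Eq. (7) they jump by $(\pm P-A)\dot q/2$ from left to right, so their mean values are

$$
\bar w_\pm=w_\pm^{\rm in}+\tfrac14(P\mp A)\dot q .
$$

Substituting $P\bar j-A\bar\mu=(P-A)\bar w_++(P+A)\bar w_-$ into Eq. (8) gives

$$
\eta\dot q=F-Gq^2+\nu(t),\qquad \eta=\tfrac12(P^2+A^2), \tag{10}
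$$

$$
\nu=-(P-A)w_+^{\rm in}-(P+A)w_-^{\rm in}. \tag{11}
$$

The neglected terms are smaller by a factor $O(\epsilon^{1/2})$.

The stable and unstable flows are $q=\pm q_0$, with $q_0=\sqrt{F/G}$. Their relaxation and growth rates both equal

$$
\lambda=2Gq_0/\eta\propto\epsilon^{1/2},
$$

which is the scaling found in Ref. [4]. The friction $\eta$ is due to radiated sound. The same combination of atom number and phase step governs radiation by dark solitons [15] and mobile impurities [16].

### 3.2 Tunnelling rate

The decay rate is $\Gamma\sim e^{-B}$, where $B$ is the action of the bounce solution of Eq. (1) in imaginary time $\tau=it$, relative to the stationary flow [8]. The derivation of Eq. (8) continues unchanged, with $\dot q=i\partial_\tau q$. Only the boundary condition on the sound differs, since it must now decay in space.

A component $e^{-i\omega\tau}$ of $w_\pm$ varies as $\exp[-\omega x/(v\pm1)]$. For $\omega>0$ the incoming waves must therefore vanish, and the left side of Eq. (8) is $\eta\dot q=\eta\omega q$. For $\omega<0$ the outgoing waves vanish, which reverses its sign. With $q=q_0-Q$ we obtain

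$$
\eta|\partial_\tau|Q+2Gq_0Q-GQ^2=0, \tag{12}
$$

where $|\partial_\tau|$ multiplies each Fourier component by $|\omega|$.

This is the strong-damping bounce equation of Caldeira and Leggett [17]. Its nonzero decaying solution is unique up to translation [18]:

$$
Q=\frac{4q_0}{1+\lambda^2\tau^2}. \tag{13}
$$

It can be checked using $|\partial_s|(1+s^2)^{-1}=(1-s^2)/(1+s^2)^2$.

To find the action in the full theory, we add a small potential $\delta V$ at fixed $v$. In Eq. (8) this changes $F$ by $-\int a\,\delta V\,dx$. The bounce and the stationary flow are both stationary points of the action, so only the explicit dependence on $V$ contributes:

$$
\delta B=n\iint\delta V\,(\rho_{\rm bounce}-\rho_{\rm stat})\,dx\,d\tau=-n\int a\,\delta V\,dx\int Q\,d\tau .
$$

It follows that

$$
\frac{dB}{dF}=n\int Q\,d\tau=\frac{4\pi nq_0}{\lambda}=\frac{2\pi n\eta}{G}.
$$

The bounce shrinks to the stationary flow at $F=0$, where $B=0$. Therefore

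$$
B=2\pi n\eta q_0^2=\alpha K\epsilon, \tag{14}
$$

with relative corrections $O(\epsilon^{1/2})$, where

$$
\boxed{\;\alpha=\frac{v_c\,(P-v_cA)\,(P^2+A^2)}{G}\;} \tag{15}
$$

The normalisation of $f$ cancels. To this accuracy $e^{-B}=(v/v_c)^{\alpha K}$. The form fitted in Ref. [10] is thus correct near threshold, but its exponent depends on the obstacle.

An equivalent expression uses only the two stationary flows at speed $v$. If their phase steps differ by $\Delta\Phi$ and their atom numbers by $\Delta N$, then

$$
B=\frac K4\,\Delta\Phi^2+\frac{\pi^2}{4K}\,\Delta N^2 . \tag{16}
$$

### 3.3 Dependence on the obstacle

For a point obstacle $V=U\delta(x)$, each side of the stationary flow is the tail of a grey soliton [3],

$$
\rho=1-(1-v^2)\,\mathrm{sech}^2\big[\sqrt{1-v^2}\,(|x|+x_0)\big].
$$

Let $y=\sqrt{\rho(0)-v^2}$. The matching condition at the origin is

$$
U=\frac{y}{v^2+y^2}-y. \tag{17}
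$$

The number of missing atoms is $2n(\sqrt{1-v^2}-y)$, and the phase step is $2\arctan(\sqrt{1-v^2}/v)-2\arctan(y/v)$.

The threshold is at $\partial_yU=0$. Writing $\rho_0$ for the density at the obstacle there, we find $y_0^2=\rho_0(1-\rho_0)/2$ and

$$
v_c^2=\tfrac12\rho_0(1+\rho_0),\qquad\text{that is,}\qquad \rho_0=\tfrac12\Big(\sqrt{1+8v_c^2}-1\Big). \tag{18}
$$

Taking $q=y-y_0$ gives $A=2$ and $P=2v_c/\rho_0$. At threshold $\partial_vU=-2v_cy_0/\rho_0^2$ and $\partial_y^2U=-2y_0(1+2\rho_0)/\rho_0^2$. Holding $U$ fixed then gives $q_0^2=2v_c^2\epsilon/(1+2\rho_0)$, and Eq. (14) yields

$$
\hat\alpha(v_c)=\frac{2(1+\rho_0)(1+3\rho_0)}{1+2\rho_0}. \tag{19}
$$

For a strong barrier, $v_c\to0$, this tends to $2$ and recovers the known weak-link exponent [6]. It increases with $v_c$ and tends to $16/3$ for a weak barrier.

Next consider a wide obstacle of width $\sigma$, with a single quadratic maximum of fixed height below the chemical potential. Near the maximum the critical density is close to the sonic value $\rho_*=v_c^{2/3}$. Expanding Eq. (4) in $\varrho=\rho-\rho_*$ gives the boundary-layer equation [3]

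$$
\varrho_{xx}=6\varrho^2-2\rho_*|V''(0)|x^2+\text{const}.
$$

Its only length is $(\rho_*|V''(0)|)^{-1/6}\propto\sigma^{1/3}$, which sets the width of $f$. Putting $R_c^2=\rho_*$ in Eq. (5), we obtain

$$
\alpha\simeq\tfrac23\rho_*(1+\rho_*)(1-\rho_*^2)\,\frac{(\int f\,dx)^3}{\int f^3dx}\;\propto\;\sigma^{2/3}. \tag{20}
$$

A wide obstacle therefore has a large exponent. In fact no repulsive obstacle, of any shape, has a smaller exponent than the point obstacle with the same critical velocity:

$$
\boxed{\;\alpha\ge\hat\alpha(v_c)>2\;} \tag{21}
$$

The proof is given in the Appendix.

### 3.4 Comparison with the truncated Wigner approximation

In the TWA each trajectory obeys the real-time GPE, and hence Eq. (10). The incoming waves are Gaussian random fields with half a quantum per mode.

At long wavelengths the vacuum spectrum of $\delta\rho$ is $|k|/2n$, shared equally between the two directions of propagation. By Eq. (9), a wave in either direction has $|w_\pm|=(1\pm v)|\delta\rho|$, and it passes the obstacle with frequency $(1\pm v)|k|$. The Doppler factors cancel, leaving $w_\pm^{\rm in}$ independent with spectra $|\omega|/4n$. Equation (11) then gives

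$$
\langle\nu(t)\nu(0)\rangle=\frac\eta n\int\frac{d\omega}{2\pi}\,|\omega|\,e^{-i\omega t}, \tag{22}
$$

as required by the fluctuation-dissipation theorem. The variance of $q$ is of order $K^{-1}\ln(1/\epsilon)$, which is much less than $q_0^2$ in the regime (6). Escape is therefore rare, and its exponent is set by the most probable noise history that causes it.

With $q=q_0X$, $s=\lambda t/2$ and $\zeta=\nu/F$, Eq. (10) becomes

$$
X_s=1-X^2+\zeta. \tag{23}
$$

By Eqs. (14) and (22), the spectrum of $\zeta$ is $2\pi|\Omega|/B$, where $\Omega$ is conjugate to $s$. A history has weight

$$
\exp\Big(-\frac{B}{4\pi}\|\zeta\|_*^2\Big),\qquad \|\zeta\|_*^2=\int\frac{d\Omega}{2\pi}\frac{|\zeta_\Omega|^2}{|\Omega|}.
$$

We find the optimal history by the method used for band tails in disordered systems [19,20]. The substitution $X=\phi_s/\phi$ turns Eq. (23) into $\phi_{ss}=(1+\zeta)\phi$. A trajectory starting at $X=1$ escapes to $-\infty$ precisely when $\phi$ acquires a zero. By Sturm's theorem this happens if and only if $-\partial_s^2+1+\zeta$ has a negative eigenvalue. Equivalently, some real function $g$ satisfies

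$$
-\int\zeta g^2ds>\|g_s\|^2+\|g\|^2, \tag{24}
$$

where $\|\cdot\|$ is the $L^2$ norm.

Define $I[g]=\int g^2|\partial_s|(g^2)\,ds$. By the Cauchy-Schwarz inequality the left side of Eq. (24) is at most $\|\zeta\|_*I[g]^{1/2}$, with equality for $\zeta\propto-|\partial_s|(g^2)$. The infimum of $\|\zeta\|_*^2$ over escaping histories is therefore $\inf_g(\|g_s\|^2+\|g\|^2)^2/I[g]$. Dilating $g$ leaves $I$ unchanged and reduces the numerator to $4\|g\|^2\|g_s\|^2$. The TWA exponent is thus

$$
B_{\rm TWA}=rB,\qquad r=\frac1\pi\inf_g\frac{\|g\|^2\|g_s\|^2}{I[g]}. \tag{25}
$$

The obstacle, the velocity and $K$ have all dropped out of $r$.

For an upper bound, take $g=(1+s^2)^{-1}$, for which $\|g\|^2=\pi/2$ and $\|g_s\|^2=\pi/4$. The Fourier transform of $g^2$ is $\frac\pi2(1+|\Omega|)e^{-|\Omega|}$, so $I=9\pi/32$ and $r\le4/9$.

For a lower bound, write $|\partial_s|=\mathcal H\partial_s$, with $\mathcal H$ the Hilbert transform. Integration by parts and the Cauchy-Schwarz inequality give

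$$
I\le2\|g_s\|\,\|g\,\mathcal H(g^2)\| .
$$

The function $g^2+i\mathcal H(g^2)$ extends analytically to a half-plane and decays there, so its cube integrates to zero. The real part of this identity, familiar from Calogero hydrodynamics [21], is

$$
\int g^2\,[\mathcal H(g^2)]^2ds=\tfrac13\int g^6ds .
$$

Finally, the sharp Sz.-Nagy inequality states that $\int g^6ds\le(4/\pi^2)\|g\|^4\|g_s\|^2$ [22]. Together these give $I\le4\|g\|^2\|g_s\|^2/(\sqrt3\,\pi)$. Hence

$$
\boxed{\;\alpha_{\rm TWA}=r\alpha,\qquad \frac{\sqrt3}{4}\le r\le\frac49\;} \tag{26}
$$

Numerically, $0.433\le r\le0.445$. Table 1 compares these results with earlier work.

**Table 1.** Results for the exponent in $\Gamma\sim(v/v_c)^{\alpha K}$ at zero temperature and large $K$.

| Study | Approach | Obstacle and range | Result |
|---|---|---|---|
| Refs. [5–7] | Effective Hamiltonian, instanton | Point; low $v$ or strong barrier | $\alpha=2$ |
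| Ref. [8] | Numerical bounce | Square; $v<v_c$ | $B\to0$ at $v_c$ |
| Ref. [10] | TWA simulation | Gaussian; near $v_c$ | $\alpha\approx0.8$–$1.5$ |
| This work | Analytical bounce | Any repulsive; near $v_c$ | Eq. (15), $\alpha\ge\hat\alpha(v_c)>2$ |
| This work | Analytical TWA | Any repulsive; near $v_c$ | $r\alpha$, $\sqrt3/4\le r\le4/9$ |

### 3.5 Discussion

The TWA overestimates the decay rate by a factor $e^{(1-r)B}$, apart from prefactors. For $B=20$ this is about $e^{11}$. A large number of atoms per mode does not help, because escape requires a fluctuation as large as the barrier itself, where the Gaussian initial state and the classical evolution are not accurate.

Since $r$ is universal, the exponent can be corrected. One may divide an asymptotic TWA exponent by $r$, or reduce the initial noise from $1/2$ to $r/2\approx0.22$ quanta per mode. Hertzberg, Rompineve and Shah explored such a rescaling numerically for vacuum decay and asked for a theory of the factor [12]. Equation (25) provides one for the present problem.

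The simulations of Ref. [10] had $v_c=0.441c$, for which $\rho_0=0.299$. Whatever the shape of the obstacle, Eqs. (21) and (26) then require

$$
\alpha\ge3.08,\qquad \alpha_{\rm TWA}\ge1.33 .
$$

The two values reported at the largest $K$ were $1.3\pm0.1$ and $1.5\pm0.1$. They are compatible with the TWA bound, and are less than half the smallest possible tunnelling exponent.

We do not claim to reproduce the fitted numbers. We have not evaluated Eq. (15) for that Gaussian obstacle, and Eq. (20) suggests that its exponent may lie well above the bound. The fits also covered only a factor of about $45$ in the rate, which is too little to neglect the prefactor. The values at smaller $K$ fall below the TWA bound, and in Ref. [10] they were attributed to multiple solitons. A sharper test would use a strong narrow barrier and a wider range of rates. There we predict $\alpha_{\rm TWA}\to2r$, between $0.866$ and $0.889$, against the true value $2$.

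The results apply to a ring whose circumference is much larger than $1/\lambda$, with $v$ the flow speed far from the obstacle. The temperature must be small compared with $\lambda$. Equation (25) holds for observation times $\lambda^{-1}\ll t\ll\epsilon^{-3/2}$, after which nonlinearity and dispersion distort the optimal sound pulse before it reaches the obstacle. Later evolution can only add to the probability that an escape has occurred. We have treated the first escape only, and not the soliton cascade seen in Ref. [10].

## 4 Conclusions

We have shown that one-dimensional superflow near its critical velocity reduces to a single overdamped coordinate, whose coefficients are fixed by the stationary GPE. The tunnelling rate is $\exp[-\alpha K(1-v/v_c)]$ to exponential accuracy, with $\alpha$ given by Eq. (15) for any localised repulsive obstacle. At fixed $v_c$ a point obstacle has the smallest exponent, Eq. (19), and the familiar value $\alpha=2$ is reached only as $v_c\to0$.

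The TWA gives the same dependence on $v$ and $K$, but only about $44\%$ of the exponent. In the asymptotic regime, an exponent below $2$ can therefore arise from the approximation, but not from the shape of a repulsive obstacle.

## Appendix: Proof of the lower bound

Here $v=v_c$, $\rho=R_c^2$, and $\rho_0$ is defined by Eq. (18). Let $h=f/R_c$, normalised so that $\max h=1$. Primes denote derivatives with respect to $z=\int dx/\rho$. Eliminating $V$ between Eq. (4) and $\mathcal Lf=0$ gives

$$
h''=4(\rho^3-v^2)h. \tag{A1}
$$

Define

$$
H=\int h\,dz,\qquad M=\int\rho^2h\,dz,\qquad D=\int(\rho^3+v^2)h^3dz .
$$

By Eq. (A1), $D=\int(2v^2h^3-\tfrac12hh'^2)\,dz$. Since $P=2vH$, $A=2M$ and $G=6D$,

$$
\alpha=\frac{4v^2}{3}\,\frac{(H-M)(v^2H^2+M^2)}{D}. \tag{A2}
$$

**The comparison profile.** Hats denote the point obstacle with the same $v_c$. For $z>0$ it has $\hat h\propto\hat\rho_x/\hat\rho$, and it satisfies $\hat\rho'=\Sigma(\hat\rho)$ and $\hat h'=-Y(\hat\rho)\hat h$, where

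$$
\Sigma=2\rho(1-\rho)\sqrt{\rho-v^2},\qquad
Y=\frac{\rho^2+\rho-2v^2}{\sqrt{\rho-v^2}}=\frac{(\rho-\rho_0)(\rho+\rho_0+1)}{\sqrt{\rho-v^2}} .
$$

The function $Y$ increases from $-\infty$ to $2\sqrt{1-v^2}$ on $v^2<\rho\le1$. Differentiation gives

$$
\Sigma\,\frac{dY}{d\rho}=Y^2-4(\rho^3-v^2). \tag{A3}
$$

Direct integration gives $\hat H=1/y_0$ and $\hat M=\rho_0\hat H$. Equations (19) and (A2) then give

$$
d\equiv\frac{2v^2\hat H}{\hat D}=\frac{3(1+\rho_0)}{1+2\rho_0}\le3 .
$$

We regard $\hat\rho$ and $\hat\kappa=|\hat h'|=Y(\hat\rho)\hat h$ as functions of the level $h\in(0,1]$. By Eq. (A1), $d\hat\kappa^2/dh=8(\hat\rho^3-v^2)h\ge-8v^2h$. Since $\hat\kappa(1)=0$, it follows that $\hat\kappa^2\le4v^2(1-h^2)$.

**Step 1: $|\rho'|\le\Sigma(\rho)$.** Let $E=\frac12R_x^2-W$. Equation (4) gives $E_x=2VRR_x$, so $E$ does not decrease in the direction in which $R$ increases. Start from a point with $R_x\ne0$ and follow that direction. We reach either infinity, where $E=0$, or a first point with $R_x=0$.

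At such a point $R_{xx}\le0$, so $dW/dR\le0$. Now

$$
\frac{dW}{dR}=-2R(1-\rho)\Big[1-\frac{v^2(1+\rho)}{2\rho^2}\Big],
$$

so $\rho\ge v^2$ there and $E=-W\le0$. Thus $E\le0$ at the starting point, and everywhere by continuity. This is the stated inequality.

**Step 2: $|h'|\le Y(\rho)h$.** Let $Z=-h'/h$, so that $Z'=Z^2-4(\rho^3-v^2)$. On the largest right half-line on which $\rho>v^2$, Step 1 and Eq. (A3) give

$$
(Y-Z)'\le(Y+Z)(Y-Z).
$$

Both $Y$ and $Z$ tend to $2\sqrt{1-v^2}$ as $z\to+\infty$. If $Y-Z$ were negative anywhere, it would stay negative and diverge, so $Y\ge Z$. Since $Z$ is finite, $\rho$ cannot approach $v^2$ at a finite point, and the half-line is the whole line. Reflection gives $Y\ge-Z$.

**Step 3: $|h'|\le\hat\kappa(h)$.** Wherever $|h'|>\hat\kappa(h)$, Step 2 gives $\rho>\hat\rho(h)$, and therefore

$$
\frac{d}{dh}(h'^2-\hat\kappa^2)=8(\rho^3-\hat\rho^3)h>0 .
$$

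The excess would then persist in the direction of increasing $h$. The slope could never vanish, contradicting $\max h=1$.

**Step 4: bounds on $H$ and $D$.** Every level in $(0,1)$ is crossed at least twice. Changing variable to $h$ and using Step 3 gives $H\ge\hat H$, so we write $H=(1+\beta)\hat H$ with $\beta\ge0$. Similarly,

$$
2v^2H-D=\int h\big[2v^2(1-h^2)+\tfrac12h'^2\big]dz\ \ge\ 2v^2\hat H-\hat D ,
$$

because $2v^2(1-h^2)/\kappa+\kappa/2$ decreases with $\kappa$ for $\kappa^2\le4v^2(1-h^2)$. Hence

$$
D\le(1+d\beta)\hat D. \tag{A4}
$$

**Step 5: bounds on $\chi=M/H$.** Let $\Lambda=(1+\rho_0+\rho)^{-1}$. Steps 1 and 2 give

$$
(\Lambda h')'\le\big[\Lambda^2\Sigma Y+4\Lambda(\rho^3-v^2)\big]h=2(\rho^2-\rho_0)h .
$$

Integrating shows that $\chi\ge\rho_0$. Equation (A1) also gives $\int\rho^3h\,dz=v^2H$, so Hölder's inequality yields

$$
\rho_0\le\chi\le v^{4/3}. \tag{A5}
$$

**Step 6: a bound on $H-M$.** The arithmetic-geometric mean inequality gives $3\rho^2\le\hat\rho^2+2\rho^3/\hat\rho$, with $\hat\rho=\hat\rho(h(z))$. Multiply by $h$, use $\rho^3h=v^2h+h''/4$, and integrate by parts with $d\hat\rho/dh=-\Sigma(\hat\rho)/\hat\kappa$. In terms of

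$$
k=\frac{\Sigma(\hat\rho)Y(\hat\rho)}{2\hat\rho^2}=1+2v^2-\hat\rho^2-\frac{2v^2}{\hat\rho}\ge0 ,
$$

the result is

$$
(1+2v^2)H-3M\ \ge\ \int kh\Big(1+\frac{h'^2}{\hat\kappa^2}\Big)dz\ \ge\ 4\int_0^1\frac{kh}{\hat\kappa}\,dh .
$$

Both inequalities are equalities for the point obstacle, so $3(M-\hat M)\le(1+2v^2)\beta\hat H$. Using $2(1-v^2)=(1-\rho_0)(2+\rho_0)$, we obtain

$$
\frac{H-M}{\hat H-\hat M}\ge1+\frac{2+\rho_0}{3}\,\beta. \tag{A6}
$$

**Step 7: conclusion.** If $\rho_0\ge1/8$, Eqs. (A2) and (A4)–(A6) give

$$
\frac\alpha{\hat\alpha}\ge\frac{[1+(2+\rho_0)\beta/3](1+\beta)^2}{1+d\beta}\ge\frac{1+(8+\rho_0)\beta/3}{1+d\beta}\ge1 .
$$

The last step holds because $(8+\rho_0)/3\ge d$ is equivalent to $2\rho_0^2+8\rho_0\ge1$.

If $\rho_0<1/8$, Eq. (A5) gives $v^2\le\rho_0\le\chi<1/3$. On this range $(1-\chi)(v^2+\chi^2)$ increases with $\chi$, so

$$
\frac\alpha{\hat\alpha}\ge\frac{(1+\beta)^3}{1+d\beta}\ge1 .
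$$

Finally, Eq. (19) gives $\hat\alpha>2$ for every $\rho_0>0$. This proves Eq. (21). ∎
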